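\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
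\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\title{On the speed of the pressure and the stability of selection for arbitrary Aubry sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a mixing subshift of finite type, consider a potential which satisfies Walters' condition and is not cohomologous to a constant. We show that the gap between the pressure function and its asymptote always has an exponential rate $\ga\le0$ at zero temperature, and that $\ga$ is a max-plus eigenvalue. The rate is negative if and only if the components of maximal entropy of the Aubry set are of finite type. Leplaideur and Mengue had obtained the rate for Lipschitz potentials whose whole Aubry set is of finite type.\\
For every such Lipschitz potential we also give an explicit size, optimal in general, below which perturbations affect neither the selected subactions nor the selected measures. Finally, when $\ga<0$ and the Aubry set has zero entropy, the gap is equivalent to a constant times $e^{\be\ga}$. This confirms a conjecture of Kucherenko and Quas on typical H\"older potentials.
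\end{abstract}

\section{Introduction}

\subsection{Background}

This paper is about the zero temperature limit in thermodynamic formalism. Let $(X,\s)$ be a mixing subshift of finite type and let $A:X\to\R$ be a regular potential. At inverse temperature $\be>0$, the pressure
$$P(\be A):=\sup_{\mu\ \s\text{-inv}}\Big\{h_\mu+\be\int A\,d\mu\Big\}$$
is attained by a single measure $\mu_{\be A}$. Let $m(A)$ be the largest integral of $A$ against an invariant probability, and let $h$ be the largest entropy of a \emph{maximizing} measure, that is, of a measure with integral $m(A)$. The line $h+\be m(A)$ is the asymptote of the pressure as $\be\to+\infty$.

The problem of \emph{selection} is to find which maximizing measures are limits of $\mu_{\be A}$, and which subactions are logarithmic limits of the eigenfunctions of the transfer operator. The measures converge for locally constant potentials \cite{Bremont,Le05}, but not for all Lipschitz potentials \cite{CH,CRL,BGT}. In the computable cases \cite{BLM,BGT}, the answer is governed by the speed at which the pressure approaches its asymptote.

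Three recent works deal with this speed. Kucherenko and Quas \cite{KQ} showed that for H\"older potentials it is never faster than exponential, that it can be arbitrarily slow, and that an exponential upper bound holds on an open and dense set. They conjectured that the gap typically behaves like $e^{-C\be}$ for some $C$. Leplaideur and Mengue \cite{LM} proved that the exponential rate exists when $A$ is Lipschitz and its Aubry set is a subshift of finite type, and they identified it as a max-plus eigenvalue. For a general Aubry set, Leplaideur \cite{Le25} obtained a max-plus lower bound on the lower rate. He pointed to two obstacles to an equality: a general subshift has no good theory of conformal measures, and there may be uncountably many components, so that those of small entropy cannot be discarded by induction.

\bigskip
Theorem \ref{thA} removes the hypothesis on the Aubry set. It gives the exact rate in all cases and characterizes the potentials for which the convergence is exponential.

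\bigskip
Theorem \ref{thB} is about perturbations. For a family of potentials with two maximizing fixed points on the full 2-shift, it is shown in \cite{LM} that perturbations exponentially smaller than the gap do not alter the selection. This is false for general potentials. We find a corrected threshold which works for all Lipschitz potentials.

\bigskip
Theorem \ref{thC} goes beyond the logarithmic scale when $h=0$, and yields the conjecture of \cite{KQ}.

\subsection{Settings and results}

Let $X\subset\{1,\dots,d\}^{\N}$ be the one-sided subshift defined by an aperiodic transition matrix, with shift $\s$ and metric $\dist(x,y)=\theta^{\min\{i\ge0\,:\,x_i\ne y_i\}}$, where $0<\theta<1$. The cylinder $[x]_k$ consists of the points with the same first $k$ letters as $x$. For a function $f$ we write
$$\var_kf:=\sup\{|f(x)-f(y)|:y\in[x]_k\},\qquad \osc f:=\sup f-\inf f,$$
and $S_nf:=f+\dots+f\circ\s^{n-1}$. A function $\phi$ satisfies \emph{Walters' condition} if
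$$\om_k(\phi):=\sup_{n\ge1}\var_{n+k}(S_n\phi)\longrightarrow0\qquad(k\to+\infty).$$
Then $\phi$ is continuous and all the $\om_k(\phi)$ are finite. The condition holds for functions with summable variations. For Lipschitz functions, $\om_k(\phi)\le\Lip(\phi)\theta^k/(1-\theta)$.

The transfer operator is $L_\phi f(x)=\sum_{\s y=x}e^{\phi(y)}f(y)$. Under Walters' condition, the Ruelle--Perron--Frobenius theorem holds in the following form \cite{Wa78,Bousch}. There are a continuous function $H_\phi>0$ and a fully supported probability $\nu_\phi$ such that
$$L_\phi H_\phi=e^{P(\phi)}H_\phi,\qquad L_\phi^*\nu_\phi=e^{P(\phi)}\nu_\phi.$$
The functions $e^{-nP(\phi)}L_\phi^n1$ converge uniformly to a positive multiple of $H_\phi$, and the unique equilibrium state $\mu_\phi$ is proportional to $H_\phi\nu_\phi$. We fix a point $x_*$ and normalize by $H_\phi(x_*)=1$.

A \emph{subaction} for $A$ is a continuous function $V$ such that $A+V-V\circ\s-m(A)\le0$. It is \emph{calibrated} if every point has a preimage where equality holds. Subactions exist (see Subsection \ref{ss-eigen}), and replacing $A$ by $A+V-V\circ\s-m(A)$ changes neither the equilibrium states nor the gap. We may therefore make the following \textbf{standing assumption}:
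\begin{center}
\emph{$A$ satisfies Walters' condition, $A\le0$, $m(A)=0$ and $A\not\equiv0$.}
\end{center}
The last requirement only excludes potentials cohomologous to a constant, whose pressure is affine. We set $\om_k:=\om_k(A)$ and
$$\De_\be:=P(\be A)-h.$$

\begin{definition}
The \textbf{Ma\~n\'e potential} and the \textbf{Aubry set} are
$$S(x,y):=\lim_{k\to+\infty}\sup\{S_nA(z):n\ge1,\ z\in[x]_k,\ \s^nz=y\}$$
and $\Om:=\{x:S(x,x)=0\}$. The \textbf{components} of $\Om$ are the classes of the equivalence relation $S(x,y)=S(y,x)=0$. A component is \textbf{maximal} if its topological entropy is $h$. We denote by $\CC$ the set of maximal components.
\end{definition}

We check in Section \ref{sec-prelim} that components are subshifts and that $\CC$ is non-empty. It may be uncountable \cite{Le25}. The function $S(x,\cdot)$ depends only on the component $C$ of $x\in\Om$, and is denoted by $S(C,\cdot)$. Each subaction $V$ takes a single value $V(C)$ on $C$. Following \cite{LM}, we define for two components
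$$\partial C:=\s^{-1}(C)\setminus C,\qquad a(C,C'):=\sup_{y\in\partial C}\,[A(y)+S(C',y)].$$

\begin{definition}
Let $M:=(a(C,C'))_{C,C'\in\CC}$. A real number $\la$ is an \textbf{eigenvalue} of $M$, with \textbf{eigenvector} $v$, if $v:\CC\to\R$ is bounded and
$$\la+v(C)=\sup_{C'\in\CC}\,[a(C,C')+v(C')]\qquad\text{for all }C\in\CC.$$
The \textbf{diameter} of the eigenspace is $D:=\sup\{\osc(v-v'):v,v'\text{ eigenvectors}\}$.
\end{definition}

The entries of $M$ are bounded, so $D$ is finite. It vanishes exactly when the eigenvector is unique up to an additive constant. When $\CC$ is finite, the eigenvalue is the largest mean of the entries along a cycle \cite[Th.~3.23]{BCOQ}.

\begin{maintheorem}\label{thA}
Let $A$ satisfy the standing assumption.
\begin{enumerate}
\item The limit
$$\ga:=\lim_{\be\to+\infty}\frac1\be\log(P(\be A)-h)$$
exists in $(-\infty,0]$, and it is the unique eigenvalue of $M$.
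\item One has $\ga<0$ if and only if every maximal component is a subshift of finite type. In that case $\CC$ is finite.
\item If $V$ is a uniform accumulation point of $\frac1\be\log H_{\be A}$, then $(V(C))_{C\in\CC}$ is an eigenvector of $M$ and $V=\sup_{C\in\CC}[V(C)+S(C,\cdot)]$. In particular, $\frac1\be\log H_{\be A}$ converges uniformly if $D=0$.
\end{enumerate}
\end{maintheorem}

When $A$ is Lipschitz and $\Om$ is of finite type, $M$ is the matrix of \cite{LM} and item 1 is their first main theorem. The lower bound of \cite{Le25} uses smaller entries, defined with an infimum over the arrival point in $C$. It is not always attained (see Subsection \ref{ss-motiv}).

\bigskip
We turn to perturbations. The relevant threshold is
$$\ga^*:=\ga-\frac D2.$$

\begin{maintheorem}\label{thB}
Assume in addition that $A$ is Lipschitz. In items 1 and 2, let $\de<\ga^*$ and let $(B_\be)$ be continuous functions with $|B_\be|_\infty\le e^{\be\de}$.
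\begin{enumerate}
\item If $\Lip(B_\be)\le e^{c\be}$ for some constant $c$ and all large $\be$, then
$$\limsup_{\be\to+\infty}\frac1\be\log\Big|\frac{H_{\be A+B_\be}}{H_{\be A}}-1\Big|_\infty\le\de-\ga^*<0.$$
\item If $\mu'_\be$ is any equilibrium state for $\be A+B_\be$ and $f$ is Lipschitz, then
$$\limsup_{\be\to+\infty}\frac1\be\log\Big|\int f\,d\mu'_\be-\int f\,d\mu_{\be A}\Big|\le\frac{\de-\ga^*}2<0.$$
\item If on the contrary $\ga<\de<0$, $C\in\CC$ and $B_\be=-e^{\be\de}\dist(\cdot,C)$, then $\mu_{\be A+B_\be}$ converges to the measure of maximal entropy of $C$.
\end{enumerate}
\end{maintheorem}

Below the threshold, the two families thus select the same subactions and the same measures along every sequence of temperatures. For the potentials in the second main theorem of \cite{LM}, it is shown there that the eigenspace has dimension one, so that $\ga^*=\ga$. Even for these, item 1 is a stronger statement, since it controls the ratio of the eigenfunctions and not only its logarithm divided by $\be$.

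\begin{remark}
By item 3, the threshold is exact for every $A$ such that $\ga<0$, $D=0$ and $\#\CC\ge2$. Moreover, for any values $\ga<0$ and $D\ge0$, Example \ref{ex-sharp} gives a potential for which stability fails at $\de=\ga^*$.
\end{remark}

\begin{maintheorem}\label{thC}
Assume that $A$ is Lipschitz, satisfies the standing assumption, and that $h=0$. Then $\ga<0$ if and only if $\Om$ is finite. In that case
$$\lim_{\be\to+\infty}e^{-\be\ga}P(\be A)=\rho\in(0,+\infty),$$
where $\rho$ is the spectral radius of the matrix \eqref{eq-N}, which counts optimal connections between the periodic orbits of $\Om$.
\end{maintheorem}

\begin{remark}
A H\"older potential on a two-sided shift is cohomologous to a one-sided potential \cite[Lemma 1.6]{Bowen}, which is Lipschitz for a suitable $\theta$. On an open and dense set of H\"older potentials, the gap is exponentially small \cite[Th.~3]{KQ} and the maximizing measure is periodic (\cite{Contreras}, as used in \cite{KQ}). On that set Theorem \ref{thC} gives $P(\be A)-\be m(A)\sim\rho e^{\be\ga}$. This answers Question (iii) of \cite{KQ} in the way conjectured there.
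\end{remark}

\subsection{Plan of the paper}

Section \ref{sec-prelim} gathers facts on eigenfunctions, on the Ma\~n\'e potential and on entropy.

Theorem \ref{thA} is proved in Section \ref{sec-A}. The general scheme, which is to extract a max-plus equation from the transfer operator, comes from \cite{LM}. We replace conformal measures by an entropy inequality and a count of words, and we discard all the components of small entropy at once by looking at preimages of order proportional to $\be$.

These arguments also apply to approximate eigenfunctions. This is what gives Theorem \ref{thB} in Section \ref{sec-B}. Theorem \ref{thC} is proved in Section \ref{sec-C}, and Appendix \ref{app} contains two examples.

\subsection{Motivations}\label{ss-motiv}

Kucherenko and Quas observed that the limit measure does not determine whether the convergence is exponential. Theorem \ref{thA} says what does. For instance, let $Y\ne X$ be the support of an ergodic measure and let $A=-\dist(\cdot,Y)$. Then $Y$ is the only component, and the convergence is exponential exactly when $Y$ is of finite type. For the even shift or a Sturmian shift we get $\ga=0$, whereas the lower bound of \cite{Le25} is negative.

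Another motivation comes from Questions 1 and 2 of Mengue \cite{Mengue}, which ask whether $\frac1\be\log H_{\be A}$ converges and whether $\mu_{\be A}$ satisfies a large deviation principle. Both hold if the maximizing measure is unique \cite{BLT}. Theorem \ref{thA} gives the first property as soon as $D=0$, for example if there is only one maximal component. Example \ref{ex-osc} shows that both may fail when $D>0$.

\section{Auxiliary and preliminary results}\label{sec-prelim}

The material of this section is classical, at least for Lipschitz potentials (see \cite{CLT,BLL,Le25}). We give short proofs in the generality we need.

\subsection{Eigenfunctions and pressure}\label{ss-eigen}

If $y\in[x]_k$ with $k\ge1$, then $L_\phi^n1(x)\le e^{\om_k(\phi)}L_\phi^n1(y)$ for all $n$. Hence
\begin{equation}\label{eq-varH}
\var_k\log H_\phi\le\om_k(\phi).
\end{equation}
Fix $p$ such that the $p$-th power of the transition matrix is positive. For any $x,y$ there is $z\in[y]_1$ with $\s^pz=x$. Therefore $e^{pP(\phi)}H_\phi(x)\ge e^{-p|\phi|_\infty}H_\phi(z)$, and
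$$\osc\log H_\phi\le p(\log d+2|\phi|_\infty)+\om_1(\phi).$$
By the Arzel\`a--Ascoli theorem, the family $(\frac1\be\log H_{\be\phi})_{\be\ge1}$ is relatively compact. Taking $\frac1\be\log$ in the eigenfunction equation shows that each accumulation point $V$ at infinity is a calibrated subaction for $\phi$. As $\var_kV\le\om_k(\phi)$, adding $V-V\circ\s$ to $\phi$ preserves Walters' condition, and preserves Lipschitz continuity. This justifies the standing assumption.

\begin{lemma}\label{lem-gap}
The gap $\De_\be$ is positive and tends to $0$.
\end{lemma}

\begin{proof}
Entropy is upper semi-continuous, so some maximizing measure has entropy $h$. It differs from $\mu_{\be A}$, which has full support and hence gives $A$ a negative integral. Uniqueness of the equilibrium state gives $\De_\be>0$. Next, $\int A\,d\mu_{\be A}\ge-(\log d)/\be$, so the accumulation points of $\mu_{\be A}$ are maximizing. As $P(\be A)\le h_{\mu_{\be A}}$, semi-continuity gives $\limsup P(\be A)\le h$.
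\end{proof}

\subsection{The Ma\~n\'e potential and the components}

A pair $(z,n)$ with $n\ge1$ will be called a \emph{path} from $z$ to $\s^nz$, of length $n$ and weight $S_nA(z)$. Three facts follow at once from the definition of $S$. It is non-positive and upper semi-continuous in the first variable. It satisfies $S(z,\s^nz)\ge S_nA(z)$. Finally, for every subaction $V$,
\begin{equation}\label{eq-sub}
V(x)+S(x,y)\le V(y).
\end{equation}

\begin{lemma}\label{lem-mane}
\begin{enumerate}
\item $S(x,y)+S(y,y')\le S(x,y')$ for all $x,y,y'$.
\item For $x\in\Om$, the function $S(x,\cdot)$ is a subaction, with $\var_kS(x,\cdot)\le\om_k$ and $S(x,\cdot)\ge-\om_1-p|A|_\infty$.
\item Each component $C$ is compact, $\s C\subset C$, $A=0$ on $C$, and $\partial C\ne\emptyset$. Subactions are constant on $C$, and $S(x,\cdot)$ is the same for all $x\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
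1. Let $(wy,n)$ be a path to $y$, where $w$ is a word of length $n$. Let $(z,n')$ be a path to $y'$ with $z\in[y]_k$. Then $(wz,n+n')$ is a path to $y'$ which starts in $[wy]_k$. Its weight is at least the sum of the two weights minus $\om_k$. Letting $k\to+\infty$ gives the inequality.

2. Since $S(x,x)=0$, we can glue in this way any fixed number of paths from near $x$ to $x$, with arbitrarily small total loss. Hence, in the definition of $S(x,y)$, we may require that the paths starting in $[x]_j$ have length at least $j$. If $(wy,n)$ is such a path and $y'\in[y]_k$, then $(wy',n)$ also starts in $[x]_j$, and its weight differs by at most $\om_k$. Thus $S(x,y')\ge S(x,y)-\om_k$. In particular $S(x,\cdot)\ge-\om_1$ on $[x]_1$. Item 1 gives $S(x,\s y)\ge S(x,y)+A(y)$, and the lower bound follows because $\s^p[x]_1=X$.

3. The last sentence follows from \eqref{eq-sub} and item 1. Let $x\in C$. The set $C$ is closed, since $S(x,\cdot)$ is continuous and $S(\cdot,x)$ is upper semi-continuous. A path starting at $z$ has weight at most $A(z)$, so $0=S(x,x)\le A(x)$. Hence $A(x)=0$ and $S(x,\s x)=0$. Deleting the first step of long paths from near $x$ to $x$ gives $S(\s x,x)=0$, so $\s x\in C$. Finally $C\ne X$, and the iterated preimages of $x$ are dense. Thus $\partial C\ne\emptyset$.
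\end{proof}

In particular the numbers $a(C,C')$ are non-positive and uniformly bounded. We write $S(C',C)$ for the value of $S(C',\cdot)$ on $C$.

\begin{lemma}\label{lem-meas}
The support of an ergodic maximizing measure lies in one component. The support of any maximizing measure with entropy at least $h$ meets a maximal component. In particular $\CC\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $\mu$ be ergodic and maximizing, so that $A=0$ on $\supp\mu$. For $x,y\in\supp\mu$ and $k\ge1$, there are $z\in[x]_k\cap\supp\mu$ and $n\ge k$ with $\s^nz\in[y]_k$. The path $(z_0\dots z_{n-1}y,n)$ starts in $[x]_k$ and has weight at least $-\om_k$. Hence $S(x,y)=0$.

Invariant measures on a component are maximizing, so components have entropy at most $h$. If $\mu$ is maximizing and $h_\mu\ge h$, then almost every measure in its ergodic decomposition is maximizing, has entropy $h$ and is carried by $\supp\mu$. The component containing the support of such a measure is maximal.
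\end{proof}

\subsection{Two facts on entropy}

The first fact is the main step in Misiurewicz's proof of the variational principle.

\begin{lemma}[see {\cite[proof of Th.~8.6]{Wa82}}]\label{lem-mis}
Let $n_j\to+\infty$, and let $E_j\subset X$ be a non-empty set with at most one point in each cylinder of length $n_j$. Any accumulation point of the measures
$$\frac1{n_j\,\#E_j}\sum_{y\in E_j}\sum_{i=0}^{n_j-1}\de_{\s^iy}$$
is invariant and has entropy at least $\liminf_j\frac1{n_j}\log\#E_j$.
\end{lemma}

For a subshift $C$ and $x\in C$, set $\CL_CF(x):=\sum_{y\in C,\ \s y=x}F(y)$.

\begin{lemma}\label{lem-jensen}
If $\mu$ is an invariant probability on $C$ and $F$ is positive and continuous, then for all $n\ge1$
$$\int\log\frac{\CL_C^nF}{F}\,d\mu\ge nh_\mu.$$
\end{lemma}

\begin{proof}
For a word $w$ of length $n$, let $p_w$ be the density of $E\mapsto\mu([w]\cap\s^{-n}E)$ with respect to $\mu$. Almost everywhere, $\sum_wp_w(x)=1$, and $p_w(x)>0$ implies $wx\in C$. Rokhlin's formula reads $nh_\mu=-\int\sum_wp_w\log p_w\,d\mu$. Summing only over the words with $p_w(x)>0$, we get
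$$nh_\mu+\int\log F\,d\mu=\int\sum_wp_w(x)\log\frac{F(wx)}{p_w(x)}\,d\mu(x)\le\int\log\CL_C^nF\,d\mu$$
by concavity of the logarithm.
\end{proof}

\section{Proof of Theorem \ref{thA}}\label{sec-A}

\subsection{The costs detect components of finite type}

A subshift $C$ is of finite type when $C=\bigcap_{j\ge0}\s^{-j}Z$ for some finite union of cylinders $Z$. For Aubry sets of finite type, item 2 below and the inequality $a(C,C)<0$ are in \cite{LM}. The converse in item 3 is close to Parry's characterization of finite type by the openness of the shift \cite{Parry}.

\begin{lemma}\label{lem-costs}
Let $C,C',C''$ be components.
\begin{enumerate}
\item $a(C,C')\le S(C',C)$, with equality if $C\ne C'$.
\item $a(C,C')+a(C',C'')\le a(C,C'')$.
\item $a(C,C)<0$ if and only if $C$ is of finite type. In that case $C$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
We first observe that
\begin{equation}\label{eq-entry}
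z\notin C,\ \s^nz\in C\quad\Longrightarrow\quad a(C,C')\ge S(C',z)+S_nA(z).
\end{equation}
Indeed, the last iterate $y=\s^jz$ outside $C$ lies in $\partial C$, and $A(y)+S(C',y)\ge S(C',z)+S_{j+1}A(z)$.

1. The inequality holds because $S(C',\cdot)$ is a subaction. If $C\ne C'$, take paths to a point of $C$ whose starting points converge to a point of $C'$ and whose weights converge to $S(C',C)$. Then apply \eqref{eq-entry}.

2. For $y\in\partial C$ we have $S(C'',y)\ge S(C'',C')+S(C',y)\ge a(C',C'')+S(C',y)$. Add $A(y)$ and take the supremum.

3. If $C=\bigcap\s^{-j}Z$, then $\partial C=\s^{-1}(C)\setminus Z$ is compact, so $a(C,C)$ is attained at some $y\in\partial C$. If it were $0$, we would have $S(\s y,y)=S(C,y)=0$ and $S(y,\s y)\ge A(y)=0$. This would put $y$ in $C$. Hence $a(C,C)<0$.

Conversely, assume $a(C,C)<0$. The continuous function $A+S(C,\cdot)$ vanishes on $C$, so $Z:=\bigcup_{x\in C}[x]_\ell$ is disjoint from $\partial C$ for some $\ell\ge1$. Let $x\in\bigcap\s^{-j}Z$. For $n\ge1$, choose $q\in C\cap[\s^nx]_\ell$ and set $z:=x_0\dots x_{n-1}q$. The points $z,\dots,\s^nz$ belong to $Z$, hence not to $\partial C$, and the last one is in $C$. By descending induction $z\in C$. Letting $n\to+\infty$ gives $x\in C$. So $C$ is of finite type.

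Still assuming $a(C,C)<0$, let $x,x'\in C$. There are paths to $x'$ which start arbitrarily close to $x$ and have weight arbitrarily close to $0$. By \eqref{eq-entry} with $C'=C$, they eventually start in $C$. This gives irreducibility.
\end{proof}

\begin{lemma}\label{lem-finite}
If all the maximal components are of finite type, then $\CC$ is finite.
\end{lemma}

\begin{proof}
Suppose that $C_1,C_2,\dots$ are distinct maximal components, and let $\mu_j$ be an invariant measure on $C_j$ with entropy $h$. We may assume that $\mu_j\to\mu$. Then $\mu$ is maximizing and $h_\mu\ge h$. By Lemma \ref{lem-meas}, some $q\in\supp\mu$ belongs to some $C\in\CC$. For each $k$, the cylinder $[q]_k$ meets some $C_j\ne C$. Lemmas \ref{lem-mane} and \ref{lem-costs} give
$$a(C,C)\ge a(C,C_j)+a(C_j,C)=S(C_j,C)+S(C,C_j)\ge-2\om_k.$$
Hence $a(C,C)=0$, and $C$ is not of finite type.
\end{proof}

\subsection{Only the maximal components matter}\label{ss-approx}

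In this subsection and the next, $\be$ tends to infinity along some sequence, and $F_\be$ are positive continuous functions such that
\begin{equation}\label{eq-approx}
e^{h+\De_\be/2}F_\be\le L_{\be A}F_\be\le e^{h+2\De_\be}F_\be
\end{equation}
and
\begin{equation}\label{eq-W}
\frac1\be\log F_\be\to W\quad\text{uniformly}.
\end{equation}
For Theorem \ref{thA} we only need $F_\be=H_{\be A}$. The general case will be used in Section \ref{sec-B}.

From $e^{\be A(y)}F_\be(y)\le e^{h+2\De_\be}F_\be(\s y)$ we see that $W$ is a subaction. In particular it is constant on each component.

\begin{proposition}\label{prop-rep}
For all $x\in X$, $\ W(x)=\sup_{C\in\CC}\,[W(C)+S(C,x)]$.
\end{proposition}

\begin{proof}
The inequality $\ge$ is \eqref{eq-sub}. For the other one, fix $x$ and $\eps>0$, and set $R:=A+W-W\circ\s\le0$. Define
$$n=n(\be):=\Big\lfloor\frac{\eps\be}{2\log d}\Big\rfloor,\qquad E_\be:=\{y\in\s^{-n}(x):S_nR(y)>-\eps\}.$$
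As $d^ne^{-\be\eps}\le e^{-\be\eps/2}$, \eqref{eq-approx} and \eqref{eq-W} give
$$e^{nh}\le\frac{L_{\be A}^nF_\be(x)}{F_\be(x)}\le e^{o(\be)}\sum_{\s^ny=x}e^{\be S_nR(y)}\le e^{o(\be)}\big(\#E_\be+e^{-\be\eps/2}\big).$$
The left-hand side is at least $1$, and $e^{o(\be)-\be\eps/2}\to0$. So $E_\be$ is non-empty for large $\be$. Since $\be/n$ is bounded, $\liminf\frac1n\log\#E_\be\ge h$.

Let $\mu$ be a measure given by Lemma \ref{lem-mis} for the sets $E_\be$. Its entropy is at least $h$. The integral of $R$ against the approximating measures lies in $[-\eps/n,0]$, so $\int A\,d\mu=\int R\,d\mu=0$. By Lemma \ref{lem-meas}, some $q\in\supp\mu$ belongs to some $C\in\CC$.

Each neighborhood of $q$ contains a point $z=\s^iy$ with $y\in E_\be$ and $0\le i<n$, for some $\be$. As $R\le0$, the path $(z,n-i)$ to $x$ has weight
$$S_{n-i}R(z)+W(x)-W(z)>W(x)-W(z)-\eps.$$
Thus $S(C,x)\ge W(x)-W(C)-\eps$.
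\end{proof}

\subsection{A Max-Plus equation without conformal measures}

\begin{proposition}\label{prop-rate}
For every $C\in\CC$, along the sequence under consideration,
\begin{equation}\label{eq-rate}
\lim\frac1\be\log\De_\be+W(C)=\sup_{y\in\partial C}\,[A(y)+W(y)]=\sup_{C'\in\CC}\,[a(C,C')+W(C')].
\end{equation}
\end{proposition}

\begin{proof}
The second equality follows from Proposition \ref{prop-rep} by exchanging two suprema. We prove the first one.

\medskip
\textbf{Step one: upper bound.} Set
$$\kappa_\be:=\sup_{x\in C}\ \sum_{y\in\partial C,\ \s y=x}e^{\be A(y)}\frac{F_\be(y)}{F_\be(x)},\qquad t:=e^{h+\De_\be/2}-\kappa_\be.$$
Since $A=0$ on $C$, \eqref{eq-approx} gives $\CL_CF_\be\ge tF_\be$ on $C$. If $t>0$ we can iterate, with $\be$ fixed. This shows that $C$ has at least $t^n\min F_\be/\max F_\be$ words of length $n$, for every $n$. Hence $t\le e^h$ in all cases, and
$$\De_\be/2\le e^h(e^{\De_\be/2}-1)\le\kappa_\be.$$
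The sum defining $\kappa_\be$ has at most $d$ terms. Therefore
$$\limsup\frac1\be\log\De_\be\le\sup_{\partial C}(A+W)-W(C).$$

\medskip
\textbf{Step two: lower bound.} As in \cite{Le25}, we use an iterate of the operator to reach preimages outside $C$. Let $\mu$ be an invariant measure on $C$ with entropy $h$, and let $q\in\supp\mu$. Fix $y\in\partial C$ and $\eps>0$. We have
$$S(y,q)\ge S(y,\s y)+S(\s y,q)\ge A(y).$$
So there is a word $w$, of length $n$, such that $x=q$ satisfies
$$wx\in X\setminus C\qquad\text{and}\qquad S_nA(wx)+W(wx)>A(y)+W(y)-\eps.$$
These conditions remain true for $x$ in a cylinder $U\ni q$, and $\mu(U)>0$. Note that $w$ and $U$ do not depend on $\be$. Set
$$\Lambda_\be:=e^{n(h+2\De_\be)},\qquad \tau_\be:=\inf_{x\in U\cap C}e^{\be S_nA(wx)}\frac{F_\be(wx)}{F_\be(x)}.$$
For $x\in U\cap C$, the preimage $wx$ contributes to $L^n_{\be A}F_\be(x)$ but not to $\CL_C^nF_\be(x)$. Hence \eqref{eq-approx} gives
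$$\frac{\CL_C^nF_\be}{F_\be}\le\Lambda_\be-\tau_\be\one_U\quad\text{on }C.$$
By Lemma \ref{lem-jensen} and the inequality $\log(1-s)\le-s$,
$$nh\le\log\Lambda_\be-\mu(U)\frac{\tau_\be}{\Lambda_\be},\qquad\text{that is,}\qquad 2n\De_\be\ge\mu(U)\frac{\tau_\be}{\Lambda_\be}.$$
As $\Lambda_\be$ is bounded, $\liminf\frac1\be\log\De_\be\ge A(y)+W(y)-W(C)-\eps$. This holds for all $y\in\partial C$ and $\eps>0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thA}}

Write $Mv(C):=\sup_{C'\in\CC}[a(C,C')+v(C')]$. This map does not increase uniform distances. If $Mv=\la+v$ and $Mv'=\la'+v'$ with $v,v'$ bounded, then
$$|n(\la-\la')+v-v'|_\infty\le|v-v'|_\infty\quad\text{for all }n.$$
So $M$ has at most one eigenvalue.

Every sequence $\be\to+\infty$ has a subsequence along which $\frac1\be\log H_{\be A}$ converges uniformly, say to $V$. Apply Proposition \ref{prop-rate} with $F_\be=H_{\be A}$. Along this subsequence, $\frac1\be\log\De_\be$ converges to an eigenvalue of $M$, with eigenvector $(V(C))_{C\in\CC}$. Uniqueness of the eigenvalue proves that $\ga$ exists, and $\ga\le0$ by Lemma \ref{lem-gap}. This is item 1.

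The formula in item 3 is Proposition \ref{prop-rep}. If $D=0$, it shows that two accumulation points differ by a constant. They are then equal, since both vanish at $x_*$.

It remains to prove item 2. By \eqref{eq-rate}, $\ga\ge a(C,C)$ for all $C\in\CC$. If some $C\in\CC$ is not of finite type, Lemma \ref{lem-costs} thus gives $\ga=0$. Otherwise $\CC$ is finite by Lemma \ref{lem-finite}. For each $C$ we can then choose $\pi(C)\in\CC$ with
$$\ga+V(C)=a(C,\pi(C))+V(\pi(C)).$$
The map $\pi$ has a periodic point $C$, of period $r$ say. Summing along its orbit and using Lemma \ref{lem-costs}, we obtain $r\ga\le a(C,C)<0$. \qed

\section{Proof of Theorem \ref{thB}}\label{sec-B}

In this section $A$ is Lipschitz. We use the Markov operator
$$Q_\be f:=\frac{L_{\be A}(H_{\be A}f)}{e^{P(\be A)}H_{\be A}},$$
which fixes the constants and preserves $\mu_{\be A}$.

\subsection{Stability of the eigenfunction}

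Let $B_\be$ be as in item 1. Let $u_\be$ be the multiple of $H_{\be A+B_\be}/H_{\be A}$ whose maximum is $1$, and let $s_\be:=\osc u_\be$. Then
\begin{equation}\label{eq-u}
Q_\be(e^{B_\be}u_\be)=e^{P(\be A+B_\be)-P(\be A)}u_\be.
\end{equation}
Since $|P(\be A+B_\be)-P(\be A)|\le|B_\be|_\infty$, the ratio $Q_\be u_\be/u_\be$ lies between $e^{-2|B_\be|_\infty}$ and $e^{2|B_\be|_\infty}$. For large $\be$ this gives
\begin{equation}\label{eq-harm}
|Q_\be u_\be-u_\be|\le3e^{\be\de}.
\end{equation}

The idea is to magnify the oscillation of $u_\be$ until it is visible at the logarithmic scale. Fix $\eps>0$ and set $\eta_\be:=e^{\be(\de-\ga+\eps)}$. Define
$$w_\be^+:=u_\be-\min u_\be+\eta_\be,\qquad w_\be^-:=1-u_\be+\eta_\be,\qquad F_\be^\pm:=H_{\be A}w_\be^\pm.$$

\begin{lemma}\label{lem-F}
For large $\be$, the functions $F_\be^\pm$ satisfy \eqref{eq-approx}. Every sequence $\be\to+\infty$ has a subsequence along which both $\frac1\be\log F_\be^\pm$ converge uniformly.
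\end{lemma}

\begin{proof}
We omit the sign. As $w_\be\ge\eta_\be$, \eqref{eq-harm} gives $|Q_\be w_\be-w_\be|\le3e^{\be(\ga-\eps)}w_\be$. Hence, for large $\be$,
\begin{equation}\label{eq-r}
\Big|\log\frac{L_{\be A}F_\be}{F_\be}-P(\be A)\Big|\le r_\be:=6e^{\be(\ga-\eps)}.
\end{equation}
By Theorem \ref{thA}, $r_\be/\De_\be\to0$. This proves \eqref{eq-approx}.

For $k,n\ge1$, comparing the sums term by term gives
$$\var_k\log L_{\be A}^nF_\be\le\be\om_k+\var_n\log F_\be.$$
Iterating \eqref{eq-r}, we deduce
\begin{equation}\label{eq-equi}
\var_k\log F_\be\le\be\om_k+\var_n\log F_\be+2nr_\be.
\end{equation}
Take $n=\lceil\be^2\rceil$, so that $nr_\be\to0$. Since $u_\be\le1$, \eqref{eq-varH} gives
$$\var_nu_\be\le\var_n\log u_\be\le2\be\om_n+\om_n(B_\be).$$
Therefore
$$\var_n\log F_\be\le\be\om_n+\eta_\be^{-1}\var_nu_\be\le e^{O(\be)}\theta^{\be^2}\longrightarrow0.$$
By \eqref{eq-equi}, $\var_k(\frac1\be\log F_\be)\le\om_k+o(1)$ uniformly in $k$. Along any sequence $\be\to+\infty$, the continuous functions $\frac1\be\log F_\be$ are thus equicontinuous. They are uniformly bounded because $\eta_\be\le w_\be\le1+\eta_\be$. The Arzel\`a--Ascoli theorem concludes.
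\end{proof}

Let $W^\pm$ be the limits along such a subsequence. By Proposition \ref{prop-rate}, their values on $\CC$ form two eigenvectors of $M$. So the numbers $W^+(C)-W^-(C)$, $C\in\CC$, lie in a closed interval of length $D$. By Proposition \ref{prop-rep}, all the values of $W^+-W^-$ on $X$ lie in that interval. On the other hand,
$$\osc\log\frac{F_\be^+}{F_\be^-}=\osc\log\frac{w_\be^+}{w_\be^-}=2\log\Big(1+\frac{s_\be}{\eta_\be}\Big).$$
It follows that $\limsup\frac1\be\log(s_\be/\eta_\be)\le D/2$. As $\eps$ is arbitrary,
\begin{equation}\label{eq-s}
\limsup_{\be\to+\infty}\frac1\be\log s_\be\le\de-\ga+\frac D2=\de-\ga^*.
\end{equation}
Finally, $H_{\be A+B_\be}/H_{\be A}=u_\be/u_\be(x_*)$ lies between $1-s_\be$ and $(1-s_\be)^{-1}$. This proves item 1.

\subsection{Stability of the measure}

We borrow from \cite{LM} the idea of comparing $B_\be$ with a larger and more regular perturbation. We may assume $|f|_\infty\le1$. Set $t:=e^{\be(\de+\ga^*)/2}$. The previous subsection applies to the perturbation $tf$, with $(\de+\ga^*)/2$ in place of $\de$. Let $u_\be$ and $s_\be$ now refer to $tf$.

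Integrate \eqref{eq-u} against $\mu_{\be A}$. Using $z\le e^z-1\le z+z^2$ for $|z|\le1$, we get
$$P(\be A+tf)-P(\be A)\le\frac{\int(e^{tf}-1)u_\be\,d\mu_{\be A}}{\int u_\be\,d\mu_{\be A}}\le t\int f\,d\mu_{\be A}+\frac{ts_\be}{1-s_\be}+t^2.$$
As $\mu'_\be$ is an equilibrium state for $\be A+B_\be$, we have $h_{\mu'_\be}+\be\int A\,d\mu'_\be\ge P(\be A)-2e^{\be\de}$. Hence
$$P(\be A+tf)-P(\be A)\ge t\int f\,d\mu'_\be-2e^{\be\de}.$$
Together, these inequalities give
$$\int f\,d\mu'_\be-\int f\,d\mu_{\be A}\le\frac{s_\be}{1-s_\be}+t+\frac{2e^{\be\de}}t.$$
By \eqref{eq-s} and since $\ga^*\le0$, each of the three terms is at most $e^{\be(\de-\ga^*)/2+o(\be)}$. The same argument for $-f$ finishes the proof of item 2.

\subsection{Change of selection above $\ga$}

Let $B_\be$ and $C$ be as in item 3, and write $\mu'_\be=\mu_{\be A+B_\be}$. Both $A$ and $B_\be$ vanish on $C$, so
$$h\le P(\be A+B_\be)\le P(\be A)+\int B_\be\,d\mu'_\be.$$
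Thus $\int\dist(\cdot,C)\,d\mu'_\be\le e^{-\be\de}\De_\be\to0$. Moreover $h_{\mu'_\be}\ge P(\be A+B_\be)\ge h$, because the potential is non-positive. Every accumulation point is therefore a measure of maximal entropy of $C$. As $\ga<0$, the subshift $C$ is irreducible and of finite type, so it has only one such measure. \qed

\section{Proof of Theorem \ref{thC}}\label{sec-C}

When $h=0$ all the components are maximal. A finite subshift is of finite type, and an irreducible subshift of finite type with zero entropy is a periodic orbit. So Theorem \ref{thA} and Lemma \ref{lem-costs} show that $\ga<0$ if and only if $\Om$ is finite, and that the components are then periodic orbits. We assume from now on that this is the case.

\subsection{Counting the optimal connections}

Fix an accumulation point $V$ of $\frac1\be\log H_{\be A}$ and set $R:=A+V-V\circ\s$. This function is Lipschitz and non-positive, it vanishes on $\Om$, and every point has a preimage where it vanishes. By \eqref{eq-rate},
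$$\max_{\partial C}R=\ga\quad\text{for all }C\in\CC.$$

Each $q\in C$ has one preimage $iq$ in $C$, and its other preimages are in $\partial C$. Choose $k$ so large that the cylinders $[q]_k$, $q\in\Om$, are disjoint, and that every preimage of $x\in[q]_k$ other than $ix$ satisfies $R\le\ga/2$. Set
$$U_C:=\bigcup_{q\in C}[q]_k,\qquad U:=\bigcup_{C\in\CC}U_C.$$
We call $x^{(1)}:=ix$ the \emph{inner preimage} of $x\in U_C$. It belongs to $U_C$, so we can iterate. The $n$-th inner preimage $x^{(n)}$ is within $\theta^{n+k}$ of $C$.

\begin{lemma}\label{lem-trap}
There are $m\ge1$ and $\eps>0$ such that $S_mR\le-\eps$ outside $U$.
\end{lemma}

\begin{proof}
Otherwise, by compactness, some $z\notin U$ satisfies $R(\s^jz)=0$ for all $j\ge0$. If $R(y)=0$ and $\s y\in U$, then $y\in U$. So the whole orbit of $z$ stays in the compact set $\{R=0\}\setminus U$. This set then carries an ergodic maximizing measure, which contradicts Lemma \ref{lem-meas}.
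\end{proof}

A \emph{null past} of $y$ is a sequence $(y^j)_{j\ge0}$ with $y^0=y$, $\s y^{j}=y^{j-1}$ and $R(y^j)=0$ for $j\ge1$. By Lemma \ref{lem-trap}, $y^m$ lies in some $U_{C'}$, and the following terms are its inner preimages. Let $n(y,C')$ be the number of null pasts of $y$ with $y^m\in U_{C'}$. Then $1\le\sum_{C'}n(y,C')\le d^m$. We define
\begin{equation}\label{eq-N}
N(C,C'):=\frac1{\#C}\sum_{y\in\partial C,\ R(y)=\ga}n(y,C').
\end{equation}
This non-negative matrix has no zero row, so its (usual) spectral radius $\rho$ is positive.

\subsection{End of the proof of Theorem \ref{thC}}

Set $\la_\be:=e^{P(\be A)}=e^{P(\be R)}$. Let $G_\be$ be the multiple of $H_{\be R}$ whose maximum is $1$, and let $g_\be(C)$ be its average on $C$. For $q\in C$ we have $G_\be(q)\le\la_\be G_\be(\s q)$. As $\la_\be\to1$, this gives $G_\be(q)=(1+o(1))g_\be(C)$.

Let $n=\lceil\be\rceil$. Since $\ga<0$, we have $\la_\be^n\to1$. For $x\in U_C$, apply the eigenfunction equation $n$ times along the inner preimages. This gives
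$$0\le G_\be(x)-\la_\be^{-n}e^{\be S_nR(x^{(n)})}G_\be(x^{(n)})\le nd\,e^{\be\ga/2}.$$
By \eqref{eq-varH}, $\var_n\log G_\be=O(\be\theta^n)\to0$. Writing $o^+(1)$ for a non-negative term which tends to $0$, we obtain, uniformly in $x\in U_C$,
\begin{equation}\label{eq-G}
G_\be(x)=(1+o(1))\,e^{\be S_nR(x^{(n)})}g_\be(C)+o^+(1).
\end{equation}
We insert this in
\begin{equation}\label{eq-Gm}
\la_\be^mG_\be(y)=\sum_{\s^mx=y}e^{\be S_mR(x)}G_\be(x)
\end{equation}
and draw two consequences.

First, at a point where $G_\be=1$, Lemma \ref{lem-trap} yields
\begin{equation}\label{eq-nontriv}
1\le d^m\big(\max_Cg_\be(C)+o(1)\big).
\end{equation}

Second, fix $y$. The terms of \eqref{eq-Gm} with $x\notin U$ tend to $0$. For $x\in U$, the factor $e^{\be S_mR(x)+\be S_nR(x^{(n)})}$ equals $1$ if $x$ is the $m$-th term of a null past of $y$, and tends to $0$ otherwise. Hence
\begin{equation}\label{eq-Gy}
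G_\be(y)=(1+o(1))\sum_{C'}n(y,C')g_\be(C')+o^+(1).
\end{equation}

Now sum the eigenfunction equation over the points of $C$:
$$(\la_\be-1)\,\#C\,g_\be(C)=\sum_{y\in\partial C}e^{\be R(y)}G_\be(y).$$
The set $\partial C$ is finite. With $\rho_\be:=e^{-\be\ga}(\la_\be-1)$, \eqref{eq-Gy} gives, entry by entry,
$$(1-o(1))\,Ng_\be\le\rho_\be\,g_\be\le Ng_\be+o(1).$$
As $g_\be$ is a positive vector, the first inequality implies $\liminf\rho_\be\ge\rho$. The second one and \eqref{eq-nontriv} show that $\rho_\be$ is bounded. They also show that any accumulation point $(\rho',g)$ of $(\rho_\be,g_\be)$ satisfies $g\ge0$, $g\ne0$ and $Ng\ge\rho'g$. This forces $\rho'\le\rho$. So $\rho_\be\to\rho$, and the theorem follows because $P(\be A)\sim\la_\be-1$. \qed

\appendix

\section{About the role of $D$ in Theorems \ref{thA} and \ref{thB}}\label{app}

Let $X=\{0,1\}^\N\times\{0,1\}^\N$, which is the full shift on four letters. Both examples have the form
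$$A(s,\xi)=b\,\one_{s_0\ne s_1}+A_{s_0}(\xi),$$
where $b<0$, and $A_0,A_1$ are Lipschitz, zero on $[0]$ and negative on $[1]$. The only invariant points in $\{A=0\}$, meaning those whose whole orbit stays there, are $q_0=(0^\infty,0^\infty)$ and $q_1=(1^\infty,0^\infty)$. Moreover $S(q_0,q_1)=S(q_1,q_0)=b$. So these two fixed points are the components.

\begin{example}[The threshold $\ga^*$ is sharp]\label{ex-sharp}
Take $b\le g<0$ and $A_0(\xi)=A_1(\xi)=g\xi_0$. The supremum defining $a(q_i,q_i)$ is attained at $(i^\infty,10^\infty)$, and
$$M=\begin{pmatrix}g&b\\b&g\end{pmatrix}.$$
The eigenvalue is $\ga=g$, and the eigenvectors are given by $|v_0-v_1|\le g-b$. Thus $D=2(g-b)$ and $\ga^*=b$. All the pairs $\ga<0$, $D\ge0$ occur in this way.

By symmetry, $H_{\be A}=1$ and $\mu_{\be A}(s_0=0)=1/2$. Set $t:=e^{\be\ga^*}$ and $B_\be:=t\,\one_{s_0=0}$. The potential $\be A+B_\be$ is the sum of a function of $s$ and a function of $\xi$. The transfer matrix of the first one is
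$$\begin{pmatrix}e^t&te^t\\t&1\end{pmatrix}=I+t\begin{pmatrix}1&1\\1&0\end{pmatrix}+O(t^2).$$
Its left and right Perron directions converge to that of $(\varphi,1)$, where $\varphi=(1+\sqrt5)/2$. Hence
$$\frac{H_{\be A+B_\be}(q_0)}{H_{\be A+B_\be}(q_1)}\to\varphi\ne1,\qquad\mu_{\be A+B_\be}(s_0=0)\to\frac{\varphi^2}{1+\varphi^2}\ne\frac12.$$
When $b<g$, the selected measure is changed by a perturbation exponentially smaller than the gap.
\end{example}

\begin{example}[No subaction is selected]\label{ex-osc}
We let the two fixed points dominate in turn, in the spirit of the constructions of non-convergent measures in \cite{CRL,BGT}.

Take $b=-5$. For $n\ge0$, set $(\eps_{0,n},\eps_{1,n}):=(0,\theta^{n^2})$ if $n\equiv0,3\pmod4$, and $(\eps_{0,n},\eps_{1,n}):=(\theta^{n^2},0)$ otherwise. Define the Lipschitz functions $A_i$ by
$$A_i|_{[0]}=0,\qquad A_i|_{[10^n1]}=-1-\eps_{i,n},\qquad A_i(10^\infty)=-1.$$
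We claim that $\frac1\be\log H_{\be A}$ does not converge, whatever the normalization.

\medskip
Let $\la_i$ and $\nu_i$ be the leading eigenvalue and the eigenmeasure of $L_{\be A_i}$ on $\{0,1\}^\N$. Then $1+e^{-2\be}\le\la_i\le1+e^{-\be}$. As $\la_i>1$, the measure $\nu_i$ has no atom at $0^\infty$ or $10^\infty$. Also $\nu_i[10^n1]=\la_i^{-n-1}e^{-\be(1+\eps_{i,n})}\nu_i[1]$. Summing over $n$ gives
$$\frac1{\la_i-1}=e^\be+\sum_{n\ge0}(1-e^{-\be\eps_{i,n}})\la_i^{-n-1}=e^\be+K_i(\be)+o(1),$$
where $K_i(\be):=\sum_n(1-e^{-\be\eps_{i,n}})=O(\be)$. Indeed, the error is at most $\sum_n\be\theta^n(n+1)e^{-\be}$. Therefore
$$\la_0-\la_1=(1+o(1))\,e^{-2\be}\big(K_1(\be)-K_0(\be)+o(1)\big).$$
Let $\be_m:=\theta^{-m^2-m}$. Then $\be_m\theta^{n^2}\ge\theta^{-m}$ for $n\le m$, and $\be_m\theta^{n^2}\le\theta^n$ for $n>m$. So $K_1(\be_m)-K_0(\be_m)$ tends to $1$ along $m\equiv0$, and to $-1$ along $m\equiv2\pmod4$.

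\medskip
For a word $w$ of length $n$, the sum $S_nA(w(s,\xi))$ depends on $s$ only through $s_0$. It changes by at most $1$ when $\xi$ changes, since only the last symbol $1$ in the second coordinate of $w$ is affected. Hence $H_{\be A}(s,\xi)=H_{s_0}(\xi)$ with $\osc\log H_i\le\be$. With $\la:=e^{P(\be A)}\le4$, the eigenfunction equation reads
$$\la H_i=L_{\be A_i}H_i+e^{-5\be}L_{\be A_{1-i}}H_{1-i}.$$
In particular $L_{\be A_0}H_0\le\la H_0$, and so $\la\ge\la_0$. Integrating the equation for $i=1$ against $\nu_1$, we get
$$(\la_0-\la_1)\int H_1\,d\nu_1\le(\la-\la_1)\int H_1\,d\nu_1\le4e^{-5\be}\int H_0\,d\nu_1.$$
Along $\be_m$ with $m\equiv0\pmod4$, this gives
$$\frac{H_{\be A}(q_1)}{H_{\be A}(q_0)}\le e^{2\be}\,\frac{4e^{-5\be}}{\la_0-\la_1}=O(e^{-\be}).$$
Along $m\equiv2\pmod4$, the same bound holds for the inverse ratio. This proves the claim.

\medskip
By \cite[Th.~1]{Mengue}, for a Lipschitz potential on a full shift, the convergence of $\frac1\be\log\mu_{\be A}(Z)$ for all cylinders $Z$ implies that of $\frac1\be\log H_{\be A}$. So the equilibrium states of this example satisfy no large deviation principle at speed $\be$, although the pressure has the exact equivalent given by Theorem \ref{thC}.
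\end{example}

\end{document}
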